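# A short self-contained proof of the dimension bound for unions of k-planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Gan's theorem, conjectured by Héra, on the Hausdorff dimension of a union of $k$-planes in $\mathbb R^n$. It uses no multilinear Kakeya or Brascamp–Lieb inequality. Their place is taken by one explicit convex function. We also recover Gan's $L^p$ estimate.

## 1. Introduction

Throughout, $\dim$ denotes Hausdorff dimension, either in $\mathbb R^n$ or in the manifold of affine $k$-planes.

**Theorem 1** (Gan [5]). *Let $0<k\le d<n$ be integers and let $\beta\in[0,k+1]$. If $\mathcal V$ is any nonempty family of affine $k$-planes in $\mathbb R^n$ with $\dim\mathcal V\ge (k+1)(d-k)+\beta$, then*
$$\dim\bigcup_{V\in\mathcal V}V\ \ge\ d+\min\{1,\beta\}.$$

**Previous work.** The bound is sharp. It was conjectured by Héra [7], who proved the lower bound $k+\dim\mathcal V/(k+1)$. Héra, Keleti and Máthé [8] proved the case $d=k$. D. Oberlin [12] proved the case $d=n-1$ for compact families, and R. Oberlin [13] studied the problem over finite fields.

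Zahl [15] proved the case $k=1$ by combining the multilinear Kakeya theorem, in the form due to Carbery and Valdimarsson [3], with the broad–narrow method of Bourgain and Guth [2]. Gan proved the general case by the same scheme, using Maldague's Kakeya–Brascamp–Lieb inequality [10]. Li's recent extension to geodesics [9] also follows this scheme. Gan's is the only earlier proof of the full theorem that I know.

**What is new.** The contribution is the proof in Sections 2–5. Beyond calculus and basic measure theory, it quotes only Frostman's lemma. It compares with Gan's proof as follows.

| Gan's proof | This proof |
|---|---|
| A quoted Kakeya–Brascamp–Lieb inequality, which has its own stability theory and induction on scales | An explicit convex function and the divergence theorem (§2) |
| Pigeonholing of caps, selection of transverse tuples, and computation of a Brascamp–Lieb exponent | Chebyshev's inequality and elimination of the rows of a matrix (§3) |
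| A partition lemma to restore the spacing condition after rescaling | An exact rescaling (§4) |
| An $L^p$ estimate, followed by discretization of the family | The mass distribution principle (§5) |

Section 6 derives Gan's $L^p$ estimate. It is not needed for Theorem 1.

**Sources of ideas.** Lemma 2 is a dual form of the transverse case of the multilinear Kakeya theorem. Its proof is modelled on Guth's [6], but replaces the polynomial ham sandwich theorem by a formula, the tropical Cramer rule (see [14]). The use of convexity resembles the mass transport proof of the isoperimetric inequality. The conclusion resembles the tangent fields of Alberti, Csörnyei and Preiss [1]. The rescaling in §4 corresponds to the narrow case in [2, 5, 15]. The use of a $G_\delta$ hull in §5 comes from [8].

We write $X\lesssim Y$ or $X=O(Y)$ when the implied constant depends only on the ambient dimension. Lebesgue measure and the Euclidean norm are both written $|\cdot|$.

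## 2. A normal vector for each cube

We assign a vector to each of a given set of cubes so that a line meeting many of the cubes is nearly orthogonal to most of their vectors.

**Lemma 2.** *Let $D\ge2$, and let $R_1,\dots,R_q$ be distinct cubes of the grid of side $\delta$ in $\mathbb R^D$. There are unit vectors $\xi_1,\dots,\xi_q$ such that for every line $L$, with unit direction $v$,*
$$\sum_{i:\ \operatorname{dist}(R_i,L)\le\delta}(\xi_i\cdot v)^2\ \lesssim\ q^{1/D}.$$

*Proof.* By scaling, take $\delta=2$. Let $x_i$ be the centre of $R_i$ and let $U_i$ be the open unit ball about $x_i$. These balls are disjoint. Put $M=\lceil q^{1/D}\rceil$. The grid $\{0,\dots,M\}^D$ has more than $q$ points, so we can define
$$\phi(x)=\max\Big\{\alpha_0\cdot x+\sum_{i=1}^q\alpha_i\cdot x_i\ :\ \alpha_0,\dots,\alpha_q\in\{0,\dots,M\}^D\text{ distinct}\Big\}.$$
This function is convex and $\sqrt D\,M$-Lipschitz.

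It has a corner at every $x_i$. Indeed, if $(\alpha_0,\dots,\alpha_q)$ attains the maximum at $x=x_i$, then so does the tuple with $\alpha_0$ and $\alpha_i$ exchanged. Hence
$$\phi(x_i+\omega)-\phi(x_i)\ \ge\ \max\{\alpha_0\cdot\omega,\ \alpha_i\cdot\omega\}
=\tfrac12(\alpha_0+\alpha_i)\cdot\omega+\tfrac12|(\alpha_0-\alpha_i)\cdot\omega|.$$
Since $|\alpha_0-\alpha_i|\ge1$, integration over the unit sphere gives
$$\int_{S^{D-1}}\big(\phi(x_i+\omega)-\phi(x_i)\big)\,d\omega\ \gtrsim\ 1. \tag{1}$$
Mollifying at a small enough scale preserves convexity, the Lipschitz bound, and (1) with half the constant. So we may assume that $\phi$ is smooth.

The matrix $H_i=\int_{U_i}\nabla^2\phi$ is positive semidefinite. Convexity gives $\omega\cdot\nabla\phi(x_i+\omega)\ge\phi(x_i+\omega)-\phi(x_i)$. By the divergence theorem and (1),
$$\operatorname{tr}H_i=\int_{S^{D-1}}\omega\cdot\nabla\phi(x_i+\omega)\,d\omega\ \gtrsim\ 1.$$
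Let $\xi_i$ be a unit eigenvector for the largest eigenvalue of $H_i$. Then
$$(\xi_i\cdot v)^2\ \lesssim\ v\cdot H_iv=\int_{U_i}\partial_v^2\phi .$$
The balls $U_i$ with $\operatorname{dist}(R_i,L)\le2$ lie in a tube of radius $O(1)$ about $L$. The function $\partial_v^2\phi$ is nonnegative. Its integral along each line parallel to $L$ is at most $2\sqrt D\,M$, because $|\partial_v\phi|\le\sqrt D\,M$. So its integral over the tube is $\lesssim M\lesssim q^{1/D}$. ∎

## 3. Pruning at one scale

Fix $k\le d<n$ and $\beta\in[0,1]$, and put
$$m=n-k,\qquad j=d-k,\qquad s=(k+1)j+\beta .$$
We describe planes as graphs. For $a=(A,b)\in\mathbb R^{m\times k}\times\mathbb R^m$, write
$$a(t)=At+b,\qquad \Gamma_a=\{(t,a(t)):t\in I\},\qquad I=[-1,1]^k .$$
Let $P=[0,1)^{m(k+1)}$ be the unit cube of parameters $a$. Fix an integer $K\ge2n$. Implied constants do not depend on $K$. The half-open $K$-adic subcubes of $P$ of side $1/K$ are called *cells*.

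We will discard a small part of each plane. For $Z\subset P\times I$, write $Z_a=\{t:(a,t)\in Z\}$. For $(t,y)\in I\times\mathbb R^m$, let
$$T_\delta(t,y;Z)=\{a\in P:\ |a(t)-y|\le\delta,\ t\notin Z_a\}.$$
These are the planes that still pass near $(t,y)$ after $Z$ is discarded.

**Lemma 3.** *There is a constant $C=C(n)\ge1$ with the following property. Let $\mu$ be a Borel measure on $P$ with $\mu(P)\le1$, let $0<\delta\le1/K$, and let $\Lambda\ge1$. Then there is a Borel set $Z\subset P\times I$ such that:*

1. *$|Z_a|\le CK^2\Lambda^{-1/(d+1)}$ for every $a\in P$;*
2. *each set $T_\delta(t,y;Z)$ either has $\mu$-measure at most $\Lambda\delta^{j+1}$ or meets at most $CK^{kj}$ cells.*

*Proof.* Call a closed cube $R$ of the $\delta$-grid in $\mathbb R^n$ *heavy* if
$$\mu\{a:\operatorname{dist}(\Gamma_a,R)\le\delta\}>\Lambda\delta^{j+1}.$$
Each $\Gamma_a$ comes within $\delta$ of $O(\delta^{-k})$ cubes, so there are $O(\Lambda^{-1}\delta^{-(d+1)})$ heavy cubes.

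For each $S\subset\{1,\dots,m\}$ with $j+1$ elements, let $\pi_S(t,y)=(t,(y_l)_{l\in S})\in\mathbb R^{d+1}$. Apply Lemma 2 to the set of cubes $\{\pi_SR: R\text{ heavy}\}$, and let $\xi_{S,R}$ be the vector assigned to $\pi_SR$. Define $Z$ to be the set of $(a,t)\in P\times I$ such that
$$\operatorname{dist}\big((t,a(t)),R\big)\le\delta\quad\text{and}\quad|\xi_{S,R}\cdot\pi_S(e_i,Ae_i)|>1/K \tag{2}$$
for some heavy $R$, some $S$ and some $i\in\{1,\dots,k\}$. This is a Borel set.

*Proof of 1.* Fix $a$, $S$, $i$ and all coordinates of $t$ except $t_i$. As $t_i$ varies, $\pi_S(t,a(t))$ moves along a line with velocity $\pi_S(e_i,Ae_i)$, whose length is comparable to $1$. By Lemma 2 and Chebyshev's inequality, the number of cubes $\pi_SR$ for which (2) can hold is
$$\lesssim K^2\big(\Lambda^{-1}\delta^{-(d+1)}\big)^{1/(d+1)}=K^2\Lambda^{-1/(d+1)}\delta^{-1}.$$
Each such cube confines $t_i$ to an interval of length $3\delta$. Now integrate over the other coordinates of $t$, and sum over $S$ and $i$.

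*Proof of 2.* Let $T=T_\delta(t,y;Z)$, which we may assume is nonempty, and let $R$ be a grid cube containing $(t,y)$. Every $a\in T$ satisfies the first condition in (2). If $R$ is not heavy, it follows that $\mu(T)\le\Lambda\delta^{j+1}$.

Suppose that $R$ is heavy. Then the second condition in (2) fails for all $a\in T$ and all $S,i$. Given $S$, write $\xi_{S,R}=(\tau,(\eta_l)_{l\in S})$ with $\tau\in\mathbb R^k$, and let $A_1,\dots,A_m\in[0,1)^k$ be the rows of $A$. We obtain
$$\Big|\tau+\sum_{l\in S}\eta_lA_l\Big|\le\frac{\sqrt k}{K}\le\frac12\qquad\text{for all }a\in T. \tag{3}$$
As $\xi_{S,R}$ is a unit vector,
$$1\le|\tau|+\sum_l|\eta_l|\le\tfrac12+(\sqrt k+1)\sum_l|\eta_l|.$$
So some $|\eta_l|\gtrsim1$, and we can solve (3) for $A_l$. Thus among any $j+1$ rows there is one which, throughout $T$, lies within $O(1/K)$ of a fixed $O(1)$-Lipschitz function of the others.

For $J\subset\{1,\dots,m\}$, let $\kappa(J)$ be the number of $K$-adic cubes of side $1/K$ that meet $\{(A_l)_{l\in J}:a\in T\}$, with $\kappa(\emptyset)=1$. We have just shown that if $J$ has more than $j$ elements, then $\kappa(J)\lesssim\kappa(J\setminus\{l\})$ for some $l\in J$. If $J$ has $j$ elements, then trivially $\kappa(J)\le K^{kj}$. Deleting rows one at a time gives $\kappa(\{1,\dots,m\})\lesssim K^{kj}$.

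Finally, $|b-(y-At)|\le\delta\le1/K$ on $T$. So each cube for $A$ leaves $O(1)$ cubes for $b$, and $T$ meets $O(K^{kj})$ cells. ∎

## 4. Iteration

From now on, $C$ is the constant of Lemma 3.

**Proposition 4.** *Let $N\ge0$ be an integer, $\delta=K^{-N}$ and $\Lambda\ge1$. Let $\mu$ be a Borel measure on $P$ such that*
$$\mu(Q)\le r^s\quad\text{for every $K$-adic cube $Q\subset P$ of side }r\in[\delta,1]. \tag{4}$$
*Then there is a Borel set $Z\subset P\times I$ such that, for all $a\in P$ and $(t,y)\in I\times\mathbb R^m$,*
$$|Z_a|\le N\,CK^2\Lambda^{-1/(d+1)}\qquad\text{and}\qquad\mu\big(T_\delta(t,y;Z)\big)\le\Lambda\,C^N\delta^{j+\beta}.$$

*Proof.* We use induction on $N$. For $N=0$, take $Z=\emptyset$.

Let $N\ge1$, and let $Z^0$ be the set given by Lemma 3. For each cell $Q$, with lowest corner $a_Q$, the map $f_Q(a)=K(a-a_Q)$ takes $Q$ onto $P$. The image $\mu_Q$ of $K^s\mu|_Q$ under $f_Q$ satisfies (4) with $K\delta$ in place of $\delta$. Let $Z^Q$ be the set that the induction hypothesis gives for $\mu_Q$. Define $Z$ by
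$$Z_a=Z^0_a\cup Z^Q_{f_Q(a)}\qquad(a\in Q).$$
The bound on $|Z_a|$ is immediate.

Let $T=T_\delta(t,y;Z)$. The map $f_Q$ takes $T\cap Q$ into $T_{K\delta}\big(t,K(y-a_Q(t));Z^Q\big)$. Hence
$$\mu(T\cap Q)\le K^{-s}\Lambda C^{N-1}(K\delta)^{j+\beta}=K^{-kj}\Lambda C^{N-1}\delta^{j+\beta}.$$
If $T$ meets at most $CK^{kj}$ cells, summing over them gives the claim. Otherwise, since $T\subset T_\delta(t,y;Z^0)$, Lemma 3 gives $\mu(T)\le\Lambda\delta^{j+1}\le\Lambda\delta^{j+\beta}$. ∎

## 5. Proof of Theorem 1

Let $E=\bigcup_{V\in\mathcal V}V$. It suffices to prove, for all $k\le d<n$ and $\beta\in[0,1]$, that
$$\dim\mathcal V>s=(k+1)(d-k)+\beta\quad\Longrightarrow\quad\dim E\ge d+\beta. \tag{5}$$
Indeed, if $\beta>0$ in Theorem 1, apply (5) to $(d,\beta')$ and let $\beta'$ increase to $\min\{1,\beta\}$. If $\beta=0$ and $d>k$, apply (5) to $(d-1,1)$. The case $\beta=0$, $d=k$ is trivial.

*A measure on the planes.* Every $k$-plane is a graph over some coordinate $k$-plane, and the parameters $a$ give smooth charts on the manifold of planes. Hausdorff dimension is countably stable. So, after permuting coordinates, the parameters of planes of $\mathcal V$ meet some cube $a_0+P$ in a set of dimension greater than $s$. The shear $(t,y)\mapsto(t,y-a_0(t))$ lets us assume $a_0=0$.

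Choose a $G_\delta$ set $F\supset E$ with $\dim F=\dim E$, by intersecting the unions of a sequence of efficient open covers. If $U$ is open, then $\{a:\Gamma_a\subset U\}$ is open, because $I$ is compact. Hence $P'=\{a\in P:\Gamma_a\subset F\}$ is a Borel set, and $\dim P'>s$.

Frostman's lemma [11, Theorem 8.8] states that a Borel set of positive $s$-dimensional Hausdorff measure carries a nonzero finite Borel measure giving mass at most $r^s$ to every ball of radius $r$. Multiplying by a constant, we get a nonzero measure $\mu$ on $P'$ that satisfies (4) for every $\delta$.

*A measure on the union.* Let $Z^{(N)}$ be the set given by Proposition 4 with $\delta=K^{-N}$ and $\Lambda=2^N$. Since $\sum_N N2^{-N/(d+1)}<\infty$, there is an $N_0$ for which
$$G=(P'\times I)\setminus\bigcup_{N\ge N_0}Z^{(N)}$$
has positive $\mu\times dt$ measure. Let $\nu$ be the image of $(\mu\times dt)|_G$ under $(a,t)\mapsto(t,a(t))$. It is a nonzero measure carried by $F$.

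If $B$ is a ball with centre $(t_0,y_0)$ and radius $\delta=K^{-N}$, where $N\ge N_0$, then
$$\nu(B)\le\int_{t\in I,\ |t-t_0|\le\delta}\mu\big(T_\delta(t,y_0;Z^{(N)})\big)\,dt\ \lesssim\ \delta^k(2C)^N\delta^{j+\beta}=\delta^{\,d+\beta-\log(2C)/\log K}.$$
The mass distribution principle gives $\dim E=\dim F\ge d+\beta-\log(2C)/\log K$. Since $C$ does not depend on $K$, letting $K\to\infty$ proves (5). ∎

## 6. Supplement: the $L^p$ estimate

Let $V_\delta$ be the part of the unit ball within distance $\delta$ of $V$, and let $p'$ be the exponent conjugate to $p$.

**Corollary 5.** *Let $0<k\le d<n$, $\beta\in[0,1]$ and $0<\delta<1$. Let $\mathcal V$ be a family of $k$-planes meeting $B(0,1/2)$, with at most $(r/\delta)^{(k+1)(d-k)+\beta}$ members in any ball of radius $r\in[\delta,1]$ in the space of planes. If $\min\{d+2,2d\}\le p'<\infty$, then for every $\varepsilon>0$,*
$$\Big\|\sum_{V\in\mathcal V}1_{V_\delta}\Big\|_p\le C_\varepsilon\,\delta^{-k(d-k)/p'-\varepsilon}\Big(\sum_{V\in\mathcal V}|V_\delta|\Big)^{1/p}.$$

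Gan's exponent is $p'=(d+\beta)(d-k+2)\ge2d$, so his estimate is included. For $k=1$, Zahl [15] has the larger range $p'\ge d+\beta$.

*Proof.* We may assume that $\delta$ is small. Write each plane as a graph over a coordinate plane corresponding to a largest Plücker coordinate of its direction. Its parameter is then $O(1)$. Split $\mathcal V$ into $O(1)$ families, and permute coordinates and shear as in §5, which preserves volume. We may thus assume that all parameters lie in $P$ and that
$$V_\delta\subset\{(t,y):t\in I,\ |y-a(t)|\le\rho\},\qquad\text{where }\rho=K^{-N},\quad \delta\le\rho\lesssim K\delta.$$

Let $\mu$ be $c\,\delta^s$ times counting measure on the parameters. For small $c=c(n)$, it satisfies (4) down to scale $\rho$. On $I\times\mathbb R^m$ put $u(t,y)=\mu\{a:|a(t)-y|\le\rho\}$. Then
$$\sum_V1_{V_\delta}\lesssim\delta^{-s}u,\qquad \int u\lesssim K^m\delta^s\sum_V|V_\delta|.$$
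Since $s-(j+\beta)=kj$, it suffices to show, for a suitable $K=K(n,\varepsilon)$, that
$$\int u^p\le C_\varepsilon\,\rho^{(j+\beta)(p-1)-\varepsilon}\int u. \tag{6}$$

Suppose first that $d\ge2$. Then $p'\ge d+2$, that is, $p-1\le1/(d+1)$. Put $\lambda=C^N\rho^{j+\beta}$. For each $\Lambda\ge1$, Proposition 4 gives $u\le\Lambda\lambda+h$, where
$$h(t,y)=\mu\{a:|a(t)-y|\le\rho,\ t\in Z_a\},\qquad\int h\lesssim NK^2\Lambda^{-1/(d+1)}\int u.$$
Where $u>2\Lambda\lambda$ we have $u\le2h$. Hence
$$\int_{\{2\Lambda\lambda<u\le4\Lambda\lambda\}}u^p\ \lesssim\ (\Lambda\lambda)^{p-1}\int h\ \lesssim\ NK^2\lambda^{p-1}\int u.$$
Sum over $\Lambda=1,2,4,\dots$. Only $O(N\log K)$ terms are nonzero, because $u\le1$ and $\lambda\ge\rho^n$. The set $\{u\le2\lambda\}$ contributes $\lesssim\lambda^{p-1}\int u$. Choosing $K$ with $C\le K^{\varepsilon/2}$ gives (6).

If $d=1$, then $k=1$, $j=0$, $s=\beta$ and $p\le2$, and Córdoba's argument [4] applies. The set of $t\in I$ with $|a(t)-a'(t)|\le2\rho$ has length $\lesssim\rho/(\rho+|a-a'|)$. By (4),
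$$\int u^2\lesssim\rho^m\iint\frac{\rho\,d\mu(a)\,d\mu(a')}{\rho+|a-a'|}\lesssim K\rho^m\mu(P)\sum_{i=0}^N\rho K^{i(1-\beta)}\lesssim K(N+1)\rho^\beta\int u.$$
This proves (6) for $p=2$. Hölder's inequality $\int u^p\le(\int u)^{2-p}(\int u^2)^{p-1}$ gives it for $1<p<2$. ∎
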